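\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\de}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spt}{spt}

\newtheorem{proposition}{Proposition}[section]
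\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[The small noise inviscid limit for passive scalars]{The small noise inviscid limit for passive scalars\\ in stationary flows of finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the small noise inviscid limit of the invariant measures of a stochastically forced passive scalar on the torus. For every divergence-free velocity field $\uu\in L^2$, the whole family converges to one Gaussian measure. Its covariance is given by an explicit formula involving the Dirichlet form on the $H^1$ eigenspaces of $\uu\cdot\nabla$. The formula determines the support of the limit and the exact amount of dissipation lost to small scales. The result holds almost surely for every stationary ergodic time-dependent velocity field of finite mean energy, with eigenfunctions replaced by finite-dimensional invariant bundles.

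The proofs rest on an averaging theorem, in operator norm, for the advection-diffusion propagator. This theorem also gives a necessary and sufficient condition for enhanced dissipation in the same generality.
\end{abstract}

\maketitle

\section{Introduction}

Let a mean-free scalar $f$ on $\TT^d$, $d\ge2$, evolve according to
\begin{equation}\label{eq:spde}
\dd f+(\uu\cdot\nabla f-\nu\Delta f)\,\dd t=\sqrt\nu\,\Psi\,\dd W_t .
\end{equation}
The velocity $\uu$ is divergence-free, $W$ is a cylindrical Wiener process on $L^2$, and $\Psi$ is a Hilbert--Schmidt operator. If $\uu$ does not depend on time, \eqref{eq:spde} has a unique invariant measure, which is a centered Gaussian $\mu_\nu=\cN(0,Q_\nu)$. The scaling of the noise goes back to Kuksin \cite{K04}. It makes the family $\{\mu_\nu\}$ tight, and its limit points as $\nu\to0$ describe statistical equilibria of
\begin{equation}\label{eq:inviscid}
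\de_tf+\uu\cdot\nabla f=0 .
\end{equation}

Bedrossian, Coti Zelati and Glatt-Holtz \cite[Theorem 1.1]{BCG} proved that, for Lipschitz $\uu$, every limit point gives full mass to $H^1\cap E$, where $E$ is the closed span of the $H^1$ eigenfunctions of $\uu\cdot\nabla$. They computed the limit for relaxation enhancing flows and for non-degenerate shear flows. For other flows, including cellular ones, they left open whether the limit is unique and what it is. We answer both questions, with no regularity assumption on $\uu$.

For $\lambda\in\RR$, consider the space of complex mean-free functions
\[
V_\lambda=\{\varphi\in H^1:\ \uu\cdot\nabla\varphi=i\lambda\varphi\}.
\]
Let $E_\lambda$ be its closure in $L^2$ and $\mathsf P_\lambda$ the orthogonal projection onto $E_\lambda$. Let $A_\lambda$ be the self-adjoint operator on $E_\lambda$ defined by the closed form $\int|\nabla\varphi|^2$ with domain $V_\lambda$. The space $E$ consists of the real elements of $\bigoplus_\lambda E_\lambda$, and $\Pi$ is the projection onto $E$. We write $\mathsf d_s$ for the quadratic Wasserstein distance built on the $H^s$ norm.

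\begin{theorem}\label{thm:steady}
Let $\uu\in L^2(\TT^d;\RR^d)$ be divergence-free. As $\nu\to0$, $Q_\nu$ converges in trace norm to
\begin{equation}\label{eq:Qsteady}
Q_0=\sum_{\lambda\in\RR}\int_0^\infty \e^{-\tau A_\lambda}\mathsf P_\lambda\Psi\Psi^*\mathsf P_\lambda\e^{-\tau A_\lambda}\,\dd\tau .
\end{equation}
Hence $\mu_\nu$ converges to $\mu_0=\cN(0,Q_0)$. Moreover:
\begin{enumerate}
\item[(a)] $\mu_0(H^1\cap E)=1$. If $\Psi$ has dense range, then $\spt\mu_0=E$. We have $\mu_0=\delta_0$ if and only if $\Pi\Psi=0$.
\item[(b)] $\int\|\zeta\|_{H^1}^2\dd\mu_0=\frac12\|\Pi\Psi\|_{\cH}^2$, while $\int\|\zeta\|_{H^1}^2\dd\mu_\nu=\frac12\|\Psi\|_{\cH}^2$ for $\nu>0$.
\item[(c)] $\mathsf d_s(\mu_\nu,\mu_0)\to0$ for $0\le s<1$. This holds for $s=1$ if and only if $\Pi\Psi=\Psi$.
\end{enumerate}
\end{theorem}

Here $\|\cdot\|_\cH$ is the Hilbert--Schmidt norm. By (b), the dissipation that escapes to small scales is exactly the energy input into $E^\perp$.

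Theorem \ref{thm:steady} is a special case of a result for time-dependent flows. Our only hypothesis is the following.

\begin{enumerate}
\item[(H)] $\{\theta_t\}_{t\in\RR}$ is a jointly measurable, measure-preserving, ergodic flow on a probability space $(\Omega,\mathcal F,\PP)$. The velocity at time $t$ is $\uu(\theta_t\omega)$, where $\uu:\Omega\to L^2(\TT^d;\RR^d)$ is measurable, divergence-free, and satisfies $\EE\|\uu\|_{L^2}^2<\infty$.
\end{enumerate}

This covers steady, periodic, quasi-periodic and stationary random flows. No Markov or mixing property is assumed. The noise is independent of $\omega$, and $\EE$ always refers to $\omega$ alone. For a random variable $X$ we abbreviate $X(\theta_t\omega)$ to $X(t)$. Let $S_\nu(t,s)$ be the propagator of
\begin{equation}\label{eq:viscous}
\de_tf+\uu\cdot\nabla f=\nu\Delta f .
\end{equation}
Given $\omega$, the equilibrium of \eqref{eq:spde} at time $0$ is $\mu_\nu^\omega=\cN(0,Q_\nu(\omega))$, where
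\begin{equation}\label{eq:Qnu}
Q_\nu=\nu\int_{-\infty}^0S_\nu(0,s)\Psi\Psi^*S_\nu(0,s)^*\,\dd s .
\end{equation}

We call a solution of \eqref{eq:inviscid} \emph{regular} if it belongs to $L^2_{loc}(\RR;H^1)$. Eigenfunctions are replaced by the following objects.

\begin{definition}\label{def:bundle}
An \emph{invariant bundle} is a random orthogonal projection $P$ in $L^2$, of constant finite rank $r\ge1$, with two properties. First, $\EE\tr(-\Delta P)<\infty$. Second, for a.e.\ $\omega$ there are regular solutions $g_1,\dots,g_r$ that form an orthonormal basis of $\ran P(t)$ for a.e.\ $t$.
\end{definition}

In Theorem \ref{thm:spectral} we show that there is a smallest random closed subspace $E(\omega)$ containing the range of every invariant bundle. It is the orthogonal sum of invariant bundles $\Pi_j$ that diagonalize the averaged Dirichlet form, with deterministic eigenvalues $1\le\kappa_1<\kappa_2<\cdots$. This family may be finite or empty. We set
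\[
\Pi=\sum_j\Pi_j,\qquad \e^{-\tau\bar A}=\sum_j\e^{-\tau\kappa_j}\Pi_j .
\]
The regular solutions define an isometry $U(t,s)$ of $E(s)$ onto $E(t)$, which we extend by zero on $E(s)^\perp$.

\begin{theorem}\label{thm:main}
Assume \textup{(H)}. For almost every $\omega$, the limit
\begin{equation}\label{eq:Gbar}
\bar G=\lim_{L\to\infty}\frac1L\int_{-L}^0U(0,s)\Psi\Psi^*U(0,s)^*\,\dd s
\end{equation}
exists in the weak operator topology, and
\begin{equation}\label{eq:Q0}
\lim_{\nu\to0}\|Q_\nu-Q_0\|_{\tr}=0,\qquad Q_0=\int_0^\infty\e^{-\tau\bar A}\,\bar G\,\e^{-\tau\bar A}\,\dd\tau .
\end{equation}
The measures $\mu_0^\omega=\cN(0,Q_0(\omega))$ have the following properties.
\begin{enumerate}
\item[(a)] Almost surely, $\mu_0^\omega(H^1\cap E(\omega))=1$, and $\spt\mu_0^\omega$ is the closed span of the ranges of the operators $\Pi_j\bar G\Pi_j$. This is all of $E(\omega)$ if $\Psi$ has dense range.
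\item[(b)] Almost surely, $\tr Q_0=\sum_j(2\kappa_j)^{-1}\EE\|\Pi_j\Psi\|_\cH^2$. Also,
\[
\EE\int\|\zeta\|_{H^1}^2\dd\mu_0^\omega=\tfrac12\EE\|\Pi\Psi\|_\cH^2,\qquad
\EE\int\|\zeta\|_{H^1}^2\dd\mu_\nu^\omega=\tfrac12\|\Psi\|_\cH^2\quad(\nu>0).
\]
\item[(c)] $\mathsf d_0(\mu_\nu^\omega,\mu_0^\omega)\to0$ almost surely, and $\EE\,\mathsf d_s(\mu_\nu^\omega,\mu_0^\omega)^2\to0$ for $0\le s<1$. The latter holds for $s=1$ if and only if $\Pi\Psi=\Psi$ almost surely.
\end{enumerate}
\end{theorem}

We deduce this from a description of the unforced equation on the diffusive time scale, uniform in the initial datum.

\begin{theorem}\label{thm:avg}
Assume \textup{(H)}, and put $\bar S_\nu(t,s)=U(t,s)\e^{-\nu(t-s)\bar A(s)}$. For almost every $\omega$ and all $0<\tau<T$,
\[
\lim_{\nu\to0}\ \sup\Big\{\|S_\nu(t,s)-\bar S_\nu(t,s)\|_{L^2\to L^2}:\ |s|,|t|\le T/\nu,\ \ t-s\ge\tau/\nu\Big\}=0 .
\]
In particular, $\|S_\nu(\tau/\nu,0)\|_{L^2\to L^2}\to\e^{-\kappa_1\tau}$ almost surely, where $\kappa_1=\infty$ if $E=\{0\}$. Thus the flow is relaxation enhancing, in the sense that this limit is zero, if and only if it has no invariant bundle.
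\end{theorem}

There is little room to strengthen these statements. No rate of convergence holds, even for smooth shear flows (Proposition \ref{prop:norate}). Without stationarity the limit need not exist (Proposition \ref{prop:nonstat}). For velocities that are only in $L^p_{t,x}$ with $p<2$, the solutions of \eqref{eq:viscous} need not be unique \cite{MS}.

The last assertion of Theorem \ref{thm:avg} is due to Constantin, Kiselev, Ryzhik and Zlato\v s \cite{CKRZ} for steady Lipschitz flows, and to Kiselev, Shterenberg and Zlato\v s \cite{KSZ} for time-periodic ones. Coti Zelati, Hairer and Villringer \cite{CHV} proved an analogue for white-in-time velocities, a case not contained in (H). Sznitman and Widmayer \cite{SW} recently gave a criterion for the relaxation of time averages in steady flows. For velocities solving the stochastic Navier--Stokes equations, the triviality of the inviscid limit was derived from Lagrangian chaos in \cite{BBP}.

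Less was known when $E\ne\{0\}$. For regular steady flows, Zlato\v s \cite{Z} showed that solutions spend most of their time near $E$, and Franke, Hwang, Pai and Sheu \cite{FHPS} found the limit of the spectral gap, which is our $\kappa_1$. Franke and Sheu \cite{FS}, using a method from \cite{BGW}, proved strong convergence of the resolvent in the large drift limit, which sees only the frequency $\lambda=0$. Applied on $\TT^{2d}$, that method would give the existence of $\lim Q_\nu$ for steady $C^1$ flows, although we have not seen this stated. To our knowledge, formula \eqref{eq:Qsteady} and the operator norm convergence in Theorem \ref{thm:avg} are new even for general smooth steady flows, and so is the treatment of the class (H).

Our proofs use neither a flow map nor the RAGE theorem. We study the stationary $H^1$ solutions of the two-point transport equation and regard them as an algebra of Hilbert--Schmidt operators. Extracting finite-dimensional invariant subspaces from such operators is a classical device in ergodic theory \cite{Fu,Zi}, and it is also the key step of \cite{CHV}. We then show that every observable annihilating this algebra averages to zero along viscous solutions, by the perturbed test function method \cite{PSV}. The form of \eqref{eq:Qsteady} resembles the effective equations of resonant averaging for weakly perturbed systems with discrete spectrum \cite{HKM}.

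\subsection*{Plan of the paper}
Section \ref{sec:inviscid} concerns the inviscid equation and constructs $\Pi_j$ and $\kappa_j$. Section \ref{sec:limit} contains the proofs of Theorems \ref{thm:avg}, \ref{thm:main} and \ref{thm:steady}, in that order. In Section \ref{sec:examples} we compute examples and prove the two negative results mentioned above.

\subsection*{Notation and function spaces}
We take $\TT^d=(\RR/2\pi\ZZ)^d$. Scalars in $L^2$ and $H^s$ have zero mean, and they are real unless eigenfunctions are involved. Velocity fields may have any mean. An unmarked norm is the $L^2$ norm or the operator norm on $L^2$. We write $A=-\Delta$ and $\|f\|_{H^s}=\|A^{s/2}f\|$. The eigenvalues of $A$ are $1=\lambda_1\le\lambda_2\le\cdots$, with real orthonormal eigenfunctions $e_k$, and $P_{\le N}$ projects onto the first $N$ of them.

The space $\cH$ of Hilbert--Schmidt operators on $L^2$ is identified with a space of kernels $R(x,y)$. Thus $f\otimes g$ has kernel $f(x)g(y)$, and $\la R,f\otimes g\ra=\la Rg,f\ra$. The kernels in $H^1(\TT^{2d})$ form the space $\cH^1$, with norm
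\[
\|R\|_{\cH^1}^2=\|A^{1/2}R\|_\cH^2+\|A^{1/2}R^*\|_\cH^2 .
\]
Its dual, with respect to the pairing of $\cH$, is $\cH^{-1}$. For $R\ge0$ we set $\tr(AR)=\|A^{1/2}R^{1/2}\|_\cH^2$.

\section{The inviscid problem}\label{sec:inviscid}

In Sections \ref{sub:energy} and \ref{sub:two}, $\uu$ is a fixed divergence-free field in $L^2_{loc}(\RR;L^2)$. Under (H), almost every realization is of this kind.

\subsection{The energy identity}\label{sub:energy}
The next lemma is a variant of the known energy balance for square integrable drifts; see \cite{BCC}. We give the proof because we need it without diffusion, and in dimension $2d$ as well as $d$.

\begin{lemma}\label{lem:energy}
Let $I$ be a compact interval and let $\vv\in L^2(I\times\TT^m;\RR^m)$ be divergence-free. Suppose that $f\in L^2(I;H^1)$ and $\de_tf+\vv\cdot\nabla f=h\in L^2(I;H^{-1})$. Then $f\in C(I;L^2)$ after modification on a null set, and
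\[
\|f(t)\|^2-\|f(s)\|^2=2\int_s^t\la h,f\ra\,\dd r\qquad\text{for all }s,t\in I .
\]
\end{lemma}

\begin{proof}
Put $b=\vv\cdot\nabla f\in L^1(I\times\TT^m)$. Mollifying in space gives $\de_tf_\eps=h_\eps-b_\eps$. Let $T_M(z)=\max\{-M,\min\{z,M\}\}$ and $\beta_M(z)=\int_0^zT_M$. For $w=f_\eps-f_{\eps'}$, the chain rule yields
\[
\sup_I\int\beta_1(w)\,\dd x\le\frac1{|I|}\int_I\!\int\beta_1(w)\,\dd x\,\dd t+\|h_\eps-h_{\eps'}\|_{L^2H^{-1}}\|w\|_{L^2H^1}+\|b_\eps-b_{\eps'}\|_{L^1} .
\]
The right side tends to zero as $\eps,\eps'\to0$, so $f_\eps\to f$ in $C(I;L^1)$.

Now test the equation for $f_\eps$ with $T_Mf_\eps$. These functions converge to $T_Mf$ boundedly in measure, and their gradients converge weakly in $L^2$. Since $\beta_M$ is Lipschitz, we obtain for all $s,t$
\[
\int\beta_M(f(t))\,\dd x-\int\beta_M(f(s))\,\dd x=\int_s^t\la h,T_Mf\ra\,\dd r-\int_s^t\!\int\vv\cdot\nabla\beta_M(f)\,\dd x\,\dd r .
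\]
The last integral vanishes, because $\nabla\beta_M(f)\in L^2$ and $\vv$ is divergence-free. Choose $s$ with $f(s)\in L^2$ and let $M\to\infty$. Monotone convergence on the left and $\nabla T_Mf\to\nabla f$ in $L^2$ on the right give the identity. So $\|f(t)\|$ is continuous. Together with continuity in $L^1$, this implies $f\in C(I;L^2)$.
\end{proof}

By polarization, if $f$ and $g$ are as in the lemma with right sides $h$ and $k$, then
\begin{equation}\label{eq:polar}
\la f(t),g(t)\ra-\la f(s),g(s)\ra=\int_s^t\big(\la h,g\ra+\la k,f\ra\big)\,\dd r .
\end{equation}
In particular, regular solutions are continuous in $L^2$, have constant inner products, and are determined by their value at one time.

For $\nu>0$ and $f_0\in L^2$, the Galerkin method gives a solution of \eqref{eq:viscous} in $L^2_{loc}([s,\infty);H^1)$ with $f(s)=f_0$. It is unique by Lemma \ref{lem:energy}. This defines $S_\nu(t,s)$, and
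\begin{equation}\label{eq:basic}
\|S_\nu(t,s)\|\le\e^{-\nu(t-s)},\qquad \nu\int_s^\infty\|S_\nu(t,s)f_0\|_{H^1}^2\,\dd t=\frac12\|f_0\|^2 .
\end{equation}
Under (H), $S_\nu$ is measurable in $(t,s,\omega)$, being the weak limit of its Galerkin approximations. Uniqueness also gives $S_\nu(t+r,s+r,\omega)=S_\nu(t,s,\theta_r\omega)$.

\subsection{The two-point equation}\label{sub:two}
Consider kernels $R\in L^2_{loc}(\RR;\cH^1)$ that solve
\begin{equation}\label{eq:two}
\de_tR+\uu(t,x)\cdot\nabla_xR+\uu(t,y)\cdot\nabla_yR=0 .
\end{equation}
Lemma \ref{lem:energy} applies with $m=2d$. So these solutions are continuous in $\cH$ and have constant inner products. The class is stable under $R\mapsto R^*$. It contains $f\otimes g$ for regular solutions $f,g$, as one sees by testing with $e_k\otimes e_l$. Conversely, all solutions are built from such products.

\begin{lemma}\label{lem:svd}
Let $R\in L^2_{loc}(\RR;\cH^1)$ solve \eqref{eq:two}, and let $R(0)=\sum_i\sigma_i\phi_i\otimes\psi_i$, with $\sigma_i>0$, be a singular value decomposition. Then $\phi_i$ and $\psi_i$ are the initial values of regular solutions $\phi_i(t)$ and $\psi_i(t)$, and
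\[
R(t)=\sum_i\sigma_i\,\phi_i(t)\otimes\psi_i(t)\qquad\text{for all }t\in\RR .
\]
\end{lemma}

\begin{proof}
Let $\eta$ be smooth and mean-free. The function $R^*\eta\in L^2_{loc}(\RR;H^1)$ satisfies
\[
(\de_t+\uu\cdot\nabla)R^*\eta=R^*(\uu\cdot\nabla\eta)\in L^2_{loc}(\RR;L^2).
\]
Hence, for $f$ as in Lemma \ref{lem:energy} with $\vv=\uu$, \eqref{eq:polar} gives
\begin{equation}\label{eq:Rf}
\la R(t)f(t),\eta\ra=\la R(0)f(0),\eta\ra+\int_0^t\big(\la Rf,\uu\cdot\nabla\eta\ra+\la h,R^*\eta\ra\big)\,\dd r .
\end{equation}
Also $\|Rf\|_{H^1}\le\|R\|_{\cH^1}\|f\|$. Taking $h=0$, we see that $R$ maps regular solutions to regular solutions.

Next take $f=f^\nu=S_\nu(\cdot,0)\psi$ with any $\psi\in L^2$, so that $h=\nu\Delta f^\nu$. By \eqref{eq:basic}, $\|h\|_{L^2H^{-1}}\le\sqrt\nu\|\psi\|$, and $Rf^\nu$ is bounded in $L^2_{loc}([0,\infty);H^1)$. By \eqref{eq:Rf}, any weak limit point as $\nu\to0$ solves \eqref{eq:inviscid} on $[0,\infty)$ with initial value $R(0)\psi$. The same argument with time reversed gives a solution on $(-\infty,0]$. So every element of $\ran R(0)$ is the initial value of a regular solution, and the same holds for $\ran R(0)^*$. This applies to $\phi_i$ and $\psi_i$.

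By uniqueness, $R(t)\psi_i(t)=\sigma_i\phi_i(t)$. Both families remain orthonormal, and $\|R(t)\|_\cH^2=\sum_i\sigma_i^2$. Therefore $R(t)$ vanishes on the orthogonal complement of the $\psi_i(t)$.
\end{proof}

\subsection{The algebra of stationary solutions}
From now on we assume (H). Let $\cV=L^2(\Omega;\cH^1)$ and
\[
\cK=\big\{R\in\cV:\ t\mapsto R(\theta_t\omega)\text{ solves \eqref{eq:two} for a.e. }\omega\big\} .
\]
We always replace $R\in\cK$ by $\lim_{n\to\infty}n\int_0^{1/n}R(\theta_t\omega)\,\dd t$. By Fubini's theorem and stationarity this changes $R$ only on a null set. It makes $t\mapsto R(\theta_t\omega)$ continuous for all $\omega$ in an invariant set of full measure. By ergodicity, $\la R,R'\ra$ is almost surely constant for $R,R'\in\cK$.

We need a dual description of $\cK$. A \emph{test function} is a finite sum of terms
\[
\Phi=\alpha\,e_k\otimes e_l,\qquad \alpha(\omega)=\int\chi(s)\alpha_0(\theta_{-s}\omega)\,\dd s,
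\]
with $\chi\in C_c^\infty(\RR)$ and $\alpha_0$ bounded and measurable. The function $t\mapsto\alpha(\theta_t\omega)$ is smooth. Its derivative at $0$ is the bounded random variable $D\alpha$ obtained by replacing $\chi$ with $\chi'$. Put
\[
B_{kl}=(\uu\cdot\nabla e_k)\otimes e_l+e_k\otimes(\uu\cdot\nabla e_l),\qquad
\cL\Phi=(D\alpha)\,e_k\otimes e_l+\alpha B_{kl}\in L^2(\Omega;\cH),
\]
and extend $\cL$ by linearity.

\begin{lemma}\label{lem:dual}
The space $\cK$ is closed in $\cV$. If $\Gamma\in L^2(\Omega;\cH^{-1})$ satisfies $\EE\la\Gamma,R\ra=0$ for all $R\in\cK$, then $\Gamma$ is a limit in $L^2(\Omega;\cH^{-1})$ of elements $\cL\Phi$, with $\Phi$ test functions.
\end{lemma}

\begin{proof}
For $R\in\cV$ and $\Phi$ a single term as above, stationarity gives
\[
\EE\la\cL\Phi,R\ra=\EE\Big[\alpha_0\int\big(\chi'(s)\la R(s),e_k\otimes e_l\ra+\chi(s)\la R(s),B_{kl}(s)\ra\big)\,\dd s\Big].
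\]
The inner integral is the weak form of \eqref{eq:two}. Let $\alpha_0$, $k$ and $l$ vary, and let $\chi$ run through a countable dense set. We find that $R\in\cK$ if and only if $\EE\la\cL\Phi,R\ra=0$ for all $\Phi$. Both claims follow, the second by the Hahn--Banach theorem in the Hilbert space $L^2(\Omega;\cH^{-1})$, whose dual is $\cV$.
\end{proof}

\begin{lemma}\label{lem:algebra}
The space $\cK$ is closed under adjoints and products. The invariant bundles are exactly the nonzero orthogonal projections in $\cK$. For each $R\in\cK$ there are deterministic numbers $\sigma_i>0$ and mutually orthogonal invariant bundles $P_i$ such that $RR^*=\sum_i\sigma_i^2P_i$.
\end{lemma}

\begin{proof}
Let $R,R'\in\cK$. Their $\cH$ norms are constant, so $RR'\in\cV$. By Lemma \ref{lem:svd}, $R(t)R'(t)$ is a limit in $\cH$, uniform in $t$, of finite sums of products of regular solutions with constant coefficients. Hence it solves \eqref{eq:two}.

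Lemma \ref{lem:svd} also shows that the singular values of $R(t)$, with multiplicities, do not depend on $t$. By ergodicity they are deterministic. Let $\sigma_i$ be the distinct nonzero ones, and let $P_i$ be the eigenprojection of $RR^*$ for $\sigma_i^2$. It is measurable, and $\ran P_i(t)$ has an orthonormal basis of regular solutions. Since $\sum_i\sigma_i^2\tr(AP_i)=\|A^{1/2}R\|_\cH^2$ is integrable, $P_i$ is an invariant bundle. In particular, every nonzero projection in $\cK$ is an invariant bundle. The converse holds because $P(t)=\sum_ig_i(t)\otimes g_i(t)$ in Definition \ref{def:bundle}.
\end{proof}

\subsection{The averaged Dirichlet form}
Define
\[
(R,R')=\EE\la R,R'\ra,\qquad a(R,R')=\EE\la A^{1/2}R,A^{1/2}R'\ra .
\]
For $R_1,R_2,R_3\in\cK$ we have
\begin{equation}\label{eq:move}
a(R_1,R_2R_3)=a(R_1R_3^*,R_2).
\end{equation}

\begin{theorem}\label{thm:spectral}
There is a unique family of mutually orthogonal invariant bundles $\Pi_j$ and numbers $1\le\kappa_1<\kappa_2<\cdots$, possibly finite or empty, such that for every $R\in\cK$
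\begin{align}
a(\Pi_j,R)&=\kappa_j(\Pi_j,R)\qquad\text{for all }j,\label{eq:eigen}\\
R&=\Pi R\Pi,\qquad\text{where }\Pi=\textstyle\sum_j\Pi_j .\label{eq:complete}
\end{align}
If the family is infinite, then $\kappa_j\to\infty$. The number $\kappa_1$ is the minimum of $\EE\tr(AP)/\rank P$ over all invariant bundles $P$.
\end{theorem}

\begin{proof}
We first allow the $\kappa_j$ to repeat. Suppose that $\Pi_1,\dots,\Pi_n$ have been chosen and satisfy \eqref{eq:eigen}, where $n\ge0$. Put
\[
\Pi_{\le n}=\sum_{j\le n}\Pi_j,\qquad\cK_n=\{R\in\cK:\Pi_{\le n}R=0\}.
\]
If $\cK_n$ contains no invariant bundle, then $\cK_n=\{0\}$ by Lemma \ref{lem:algebra}, and we stop. Otherwise let $\kappa=\kappa_{n+1}\ge1$ be the infimum of $a(P,P)/\rank P$ over the invariant bundles in $\cK_n$. Decomposing $RR^*$ as in Lemma \ref{lem:algebra}, we get
\begin{equation}\label{eq:gap}
a(R,R)=\sum_i\sigma_i^2a(P_i,P_i)\ge\kappa_{n+1}(R,R)\qquad\text{for }R\in\cK_n .
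\end{equation}

\medskip\noindent$\diamond$ \emph{Step 1: the infimum is attained.}
Let $P^m$ be a minimizing sequence and $R^m=P^m/\rank P^m$. Then $\tr R^m=1$, $\EE\tr(AR^m)\to\kappa$, and $R^m$ is bounded in $\cV$. Let $R\in\cK_n$ be a weak limit point. It is nonnegative. For every $N$, weak convergence gives
\[
\EE\tr(P_{\le N}R)\ge1-\kappa/\lambda_{N+1},\qquad\EE\tr(AP_{\le N}R)\le\kappa .
\]
Hence $\EE\tr R\ge1$ and $\EE\tr(AR)\le\kappa$. By Lemma \ref{lem:algebra}, $R=\sum_i\sigma_iP_i$ with invariant bundles $P_i\in\cK_n$. This sum is not empty, and
\[
\sum_i\sigma_i\big(a(P_i,P_i)-\kappa\rank P_i\big)\le0 .
\]
Every term is nonnegative, so every $P_i$ is a minimizer. Let $\Pi_{n+1}$ be one of them.

\medskip\noindent$\diamond$ \emph{Step 2: the eigenvalue equation.}
The form $a-\kappa(\cdot,\cdot)$ is nonnegative on $\cK_n$ and vanishes at $\Pi_{n+1}$. This gives \eqref{eq:eigen} for $\Pi_{n+1}$ and all $R\in\cK_n$. A general $R\in\cK$ is the sum of an element of $\cK_n$ and the terms $\Pi_jR$ with $j\le n$. For these terms $(\Pi_{n+1},\Pi_jR)=0$, and by \eqref{eq:move}
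\[
a(\Pi_{n+1},\Pi_jR)=a(\Pi_{n+1}R^*,\Pi_j)=\kappa_j(\Pi_{n+1}R^*,\Pi_j)=0 .
\]
This completes the induction step.

\medskip\noindent$\diamond$ \emph{Step 3: completeness and uniqueness.}
The $\kappa_n$ are nondecreasing. With $r_n=\rank\Pi_{\le n}\ge n$, the min-max principle gives
\[
r_n\kappa_n\ge\EE\tr(A\Pi_{\le n})\ge\lambda_1+\dots+\lambda_{r_n}.
\]
So $\kappa_n\to\infty$ if the construction does not stop.

Let $R\in\cK$ and $R_n=R-\Pi_{\le n}R\in\cK_n$. For $j\le n$ we have $a(\Pi_jR,R_n)=\kappa_j(\Pi_j,R_nR^*)=0$. Therefore, by \eqref{eq:gap},
\[
a(R,R)\ge a(R_n,R_n)\ge\kappa_{n+1}(R_n,R_n).
\]
It follows that $R=\Pi R$, whether or not the construction stops. Applying this to $R^*$ gives \eqref{eq:complete}. We now add together the finitely many bundles that share each value of $\kappa_j$.

If $(\Pi_k',\kappa_k')$ is a second family, \eqref{eq:eigen} gives $(\kappa_j-\kappa_k')\,\EE\|\Pi_j\Pi_k'\|_\cH^2=0$. Together with \eqref{eq:complete}, this shows that the two families coincide.
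\end{proof}

We set $E=\ran\Pi$. By \eqref{eq:complete}, it contains the range of each invariant bundle almost surely. The rule $g(s)\mapsto g(t)$, for regular solutions $g$, maps $\ran\Pi_j(s)$ isometrically onto $\ran\Pi_j(t)$. The sum of these maps over $j$ is $U(t,s)$. If the family is finite, we put $\Pi_j=0$ and $\kappa_j=\infty$ for the remaining $j\in\NN$.

\section{The inviscid limit}\label{sec:limit}

\subsection{An averaging lemma}
Fix $\omega$ and $T,M,\nu>0$. Call $f$ \emph{admissible} on an interval $[s,t]\subset[-T/\nu,T/\nu]$ if it solves either \eqref{eq:viscous} or \eqref{eq:inviscid} there, and
\[
\|f(s)\|\le1,\qquad\nu\int_s^t\|f\|_{H^1}^2\,\dd r\le M .
\]
By \eqref{eq:basic}, viscous solutions with data in the unit ball are admissible when $M\ge1/2$. Birkhoff's theorem states that, for $X\in L^1(\Omega)$, almost surely
\begin{equation}\label{eq:birk}
\lim_{\nu\to0}\nu\int_{-T/\nu}^{T/\nu}X(r)\,\dd r=2T\,\EE X\qquad\text{for all }T>0 .
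\end{equation}
Take $X=\tr(A\Pi_j)$. Then for small $\nu$, all regular solutions with values in the unit ball of $\ran\Pi_j$ are admissible, with $M=2T\kappa_j\rank\Pi_j+1$.

\begin{lemma}\label{lem:avg}
Let $\Gamma\in L^2(\Omega;\cH^{-1})$ satisfy $\EE\la\Gamma,R\ra=0$ for all $R\in\cK$. Then for almost every $\omega$ and all $T,M>0$,
\[
\lim_{\nu\to0}\ \sup\Big|\nu\int_s^t\la\Gamma(r),f(r)\otimes g(r)\ra\,\dd r\Big|=0 .
\]
The supremum is over all $[s,t]\subset[-T/\nu,T/\nu]$ and all $f,g$ admissible on $[s,t]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dual}, $\Gamma=\cL\Phi_m+\rho_m$ with $\EE\|\rho_m\|_{\cH^{-1}}^2\to0$. Fix $\omega$ such that \eqref{eq:birk} holds for all the variables $\|\rho_m\|_{\cH^{-1}}^2$. For admissible $f$,
\[
\frac{\dd}{\dd r}\la f,e_k\ra=\la f,\uu\cdot\nabla e_k\ra+O(\nu\lambda_k),
\]
and the same holds for $g$. The product rule gives
\[
\frac{\dd}{\dd r}\la\Phi_m(r),f\otimes g\ra=\la(\cL\Phi_m)(r),f\otimes g\ra+O(\nu),
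\]
with a constant depending only on $\Phi_m$. Since $\Phi_m$ is bounded, the contribution of $\cL\Phi_m$ to the quantity in the lemma is at most $c_m(1+T)\nu$.

Next, $\nu\int_s^t\|f\otimes g\|_{\cH^1}^2\dd r\le2M$. By Cauchy--Schwarz and \eqref{eq:birk}, the contribution of $\rho_m$ has upper limit at most $(4MT\,\EE\|\rho_m\|_{\cH^{-1}}^2)^{1/2}$. Let $m\to\infty$.
\end{proof}

\subsection{The averaged propagator}

\begin{proof}[Proof of Theorem \ref{thm:avg}]
We use Lemma \ref{lem:avg} and \eqref{eq:birk} for countably many random variables only, and we fix $\omega$ outside all the exceptional sets. Write $f(r)=S_\nu(r,s)f_0$ with $\|f_0\|\le1$. All times lie in $[-T/\nu,T/\nu]$. The symbol $o(1)$ denotes a quantity that tends to zero with $\nu$, uniformly in these times and in $f_0$.

\medskip\noindent$\diamond$ \emph{Step 1: the component in $\Pi_j$.}
Define $\Gamma_j\in L^2(\Omega;\cH^{-1})$ by
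\[
\la\Gamma_j,R\ra=\la A^{1/2}\Pi_j,A^{1/2}R\ra-\kappa_j\la\Pi_j,R\ra .
\]
By \eqref{eq:eigen}, Lemma \ref{lem:avg} applies to $\Gamma_j$. Let $g(r)=U(r,s)g_0$, with $g_0$ in the unit ball of $\ran\Pi_j(s)$, and let $y=\la f,g\ra$. Since $\Pi_jg=g$, we have $\la\Gamma_j,f\otimes g\ra=\la\nabla f,\nabla g\ra-\kappa_jy$. So \eqref{eq:polar} and Lemma \ref{lem:avg} give
\[
y(t)=y(s)-\nu\kappa_j\int_s^ty\,\dd r+\epsilon(t),\qquad\epsilon(t)=-\nu\int_s^t\la\Gamma_j,f\otimes g\ra\,\dd r=o(1).
\]
Solving this equation, we find
\[
y(t)-\e^{-\nu\kappa_j(t-s)}y(s)=\epsilon(t)-\nu\kappa_j\int_s^t\e^{-\nu\kappa_j(t-r)}\epsilon(r)\,\dd r=o(1).
\]
The vector $g(t)$ ranges over the whole unit ball of $\ran\Pi_j(t)$. Hence, for each $j$,
\begin{equation}\label{eq:step1}
\big\|\Pi_j(t)\big(S_\nu(t,s)-\bar S_\nu(t,s)\big)\big\|=o(1)\qquad\text{for }s\le t .
\end{equation}

\medskip\noindent$\diamond$ \emph{Step 2: the remainder is small on average.}
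Let $h_n=(I-\Pi_{\le n})f$. For any $N$, we split $\|h_n\|^2=\la h_n,f\ra$ as
\[
\|h_n\|^2=\la P_{\le N}(I-\Pi)f,f\ra+\la P_{\le N}(\Pi-\Pi_{\le n})f,f\ra+\la h_n,(I-P_{\le N})f\ra .
\]
By \eqref{eq:complete}, $\Gamma=P_{\le N}(I-\Pi)\in L^\infty(\Omega;\cH)$ is orthogonal to $\cK$. So Lemma \ref{lem:avg} applies to the first term. The second term is at most $\|P_{\le N}(\Pi-\Pi_{\le n})\|_\cH$. The third is at most $\frac12\|h_n\|^2+\frac1{2\lambda_{N+1}}\|f\|_{H^1}^2$. Using \eqref{eq:basic} and \eqref{eq:birk}, we obtain
\[
\eta_n:=\limsup_{\nu\to0}\ \sup_{s,t,f_0}\ \nu\int_s^t\|h_n\|^2\dd r\le4T\,\EE\|P_{\le N}(\Pi-\Pi_{\le n})\|_\cH+\frac1{2\lambda_{N+1}} .
\]
For fixed $N$, the expectation tends to zero as $n\to\infty$ by dominated convergence. Since $N$ is arbitrary, $\eta_n\to0$.

\medskip\noindent$\diamond$ \emph{Step 3: the remainder is small at each time.}
Let $t-s\ge\tau/\nu$ and $0<\delta<\tau/2$. By Step 2, some $r\in[t-\delta/\nu,t]$ satisfies $\|h_n(r)\|^2\le\eta_n/\delta+o(1)$. Since $\|f(t)\|\le\|f(r)\|$, \eqref{eq:step1} gives
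\begin{align*}
\|h_n(t)\|^2&\le\|h_n(r)\|^2+\|\Pi_{\le n}(r)f(r)\|^2-\|\Pi_{\le n}(t)f(t)\|^2\\
&\le\frac{\eta_n}\delta+\sum_{j\le n}\big(\e^{-2\nu\kappa_j(r-s)}-\e^{-2\nu\kappa_j(t-s)}\big)\|\Pi_j(s)f_0\|^2+o(1).
\end{align*}
Each difference of exponentials is at most $2\kappa_j\delta\,\e^{-\kappa_j\tau}\le\delta/\tau$. Also $\|(I-\Pi_{\le n}(t))\bar S_\nu(t,s)\|\le\e^{-\kappa_{n+1}\tau}$. Combining these bounds with \eqref{eq:step1}, we arrive at
\[
\|S_\nu(t,s)-\bar S_\nu(t,s)\|\le\Big(\frac{\eta_n}\delta+\frac\delta\tau\Big)^{1/2}+\e^{-\kappa_{n+1}\tau}+o(1).
\]
Let $\nu\to0$, then $n\to\infty$, then $\delta\to0$. The last assertions of the theorem follow from $\|\bar S_\nu(\tau/\nu,0)\|=\e^{-\kappa_1\tau}$.
\end{proof}

\subsection{The limit of the measures}
For fixed $\omega$, solutions of \eqref{eq:spde} are understood in the mild sense:
\[
f(t)=S_\nu(t,s)f(s)+\sqrt\nu\int_s^tS_\nu(t,r)\Psi\,\dd W_r .
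\]
By \eqref{eq:basic}, if the data $f(s)$ stay bounded as $s\to-\infty$, the law of $f(t)$ converges to $\cN(0,Q_\nu(\theta_t\omega))$. For steady flows this is the unique invariant measure; see also \cite[Theorem 6.2.1]{DZ}. We write $G=\Psi\Psi^*$.

\begin{proof}[Proof of Theorem \ref{thm:main}]\ 

\medskip\noindent$\diamond$ \emph{Step 1: the averaged noise.}
Let $\cK_{ij}=\Pi_i\cK\Pi_j\subset\cK$. An element $R$ of this space has constant $\cH$ norm, so
\[
\|R\|_\cV^2\le(R,R)\big(a(\Pi_i,\Pi_i)+a(\Pi_j,\Pi_j)\big).
\]
Hence $\cK_{ij}$ is closed in $L^2(\Omega;\cH)$. Let $G_{ij}$ be the orthogonal projection of $G$ onto $\cK_{ij}$, and let $\Gamma=\Pi_iG\Pi_j-G_{ij}$. For all $R\in\cK$,
\[
(\Gamma,R)=(G-G_{ij},\Pi_iR\Pi_j)=0 .
\]
Take unit vectors $\phi\in\ran\Pi_i$ and $\psi\in\ran\Pi_j$, and let $\phi(s),\psi(s)$ be the corresponding regular solutions. The quantity $\la G_{ij}(s),\phi(s)\otimes\psi(s)\ra$ is constant in $s$. So Lemma \ref{lem:avg}, with $\nu=1/L$, gives
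\begin{equation}\label{eq:cesaro}
\lim_{L\to\infty}\frac1L\int_{-L}^0\la G\psi(s),\phi(s)\ra\,\dd s=\la G_{ij}\psi,\phi\ra .
\end{equation}
Note that $\phi(s)=U(0,s)^*\phi$, and likewise for $\psi$. The averages in \eqref{eq:Gbar} are nonnegative, have trace at most $\tr G$, and vanish on $E^\perp$. Therefore $\bar G$ exists, has the same three properties, and satisfies $\Pi_i\bar G\Pi_j=G_{ij}$. In particular,
\begin{equation}\label{eq:blocks}
\Pi_iQ_0\Pi_j=\frac{G_{ij}}{\kappa_i+\kappa_j}\in\cK,\qquad \tr G_{jj}=(G_{jj},\Pi_j)=\EE\|\Pi_j\Psi\|_\cH^2\quad\text{a.s.}
\end{equation}

\medskip\noindent$\diamond$ \emph{Step 2: convergence in trace norm.}
Define $\bar Q_\nu$ by \eqref{eq:Qnu} with $\bar S_\nu$ in place of $S_\nu$. Theorem \ref{thm:avg} and dominated convergence give
\[
\|Q_\nu-\bar Q_\nu\|_{\tr}\le2\tr G\int_0^\infty\e^{-\tau}\|S_\nu(0,-\tau/\nu)-\bar S_\nu(0,-\tau/\nu)\|\,\dd\tau\longrightarrow0 .
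\]
For $\phi,\psi$ as in Step 1,
\[
\la\bar Q_\nu\psi,\phi\ra=\nu\int_{-\infty}^0\e^{\nu(\kappa_i+\kappa_j)s}\la G\psi(s),\phi(s)\ra\,\dd s .
\]
The Abel means of a bounded function converge to its Ces\`aro limit. By \eqref{eq:cesaro} and \eqref{eq:blocks}, the right side therefore tends to $\la Q_0\psi,\phi\ra$. So $\Pi_{\le n}\bar Q_\nu\Pi_{\le n}\to\Pi_{\le n}Q_0\Pi_{\le n}$ in a finite-dimensional space.

For $Q\ge0$ and an orthogonal projection $p$, Cauchy--Schwarz gives
\[
\|Q-pQp\|_{\tr}\le2\big(\tr Q\cdot\tr((I-p)Q)\big)^{1/2}.
\]
Both $Q=\bar Q_\nu$ and $Q=Q_0$ satisfy $\tr Q\le\frac12\tr G$ and $\tr((I-\Pi_{\le n})Q)\le\tr G/(2\kappa_{n+1})$. Letting $n\to\infty$ proves \eqref{eq:Q0}.

\medskip\noindent$\diamond$ \emph{Step 3: proof of} (b).
The formula for $\tr Q_0$ follows from \eqref{eq:blocks}. For $\nu>0$, stationarity and \eqref{eq:basic} give
\[
\EE\tr(AQ_\nu)=\nu\int_0^\infty\EE\|A^{1/2}S_\nu(t,0)\Psi\|_\cH^2\,\dd t=\tfrac12\|\Psi\|_\cH^2 .
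\]
For $0\le n<m$, let $p=\Pi_{\le m}-\Pi_{\le n}$. Then $pQ_0p\in\cK$, so \eqref{eq:eigen} and \eqref{eq:blocks} give
\[
\EE\|A^{1/2}pQ_0^{1/2}\|_\cH^2=a(p,pQ_0p)=\sum_{n<j\le m}\kappa_j(\Pi_j,Q_0)=\frac12\sum_{n<j\le m}\EE\|\Pi_j\Psi\|_\cH^2 .
\]
Thus $A^{1/2}\Pi_{\le n}Q_0^{1/2}$ is Cauchy in $L^2(\Omega;\cH)$. Its limit is $A^{1/2}Q_0^{1/2}$, since $A^{1/2}$ is closed. Taking $n=0$ and $m\to\infty$, we find $\EE\tr(AQ_0)=\frac12\EE\|\Pi\Psi\|_\cH^2$.

\medskip\noindent$\diamond$ \emph{Step 4: proof of} (a).
By (b), $\mu_0^\omega(H^1)=1$ almost surely. The support of $\cN(0,Q_0)$ is $(\ker Q_0)^\perp$. We have $Q_0\phi=0$ if and only if
\[
\sum_j\e^{-\tau\kappa_j}\bar G^{1/2}\Pi_j\phi=0\qquad\text{for all }\tau>0.
\]
The $\kappa_j$ are strictly increasing. Letting $\tau\to\infty$ and arguing by induction on $j$, we see that this is equivalent to $\bar G^{1/2}\Pi_j\phi=0$ for all $j$. So $\ker Q_0=\bigcap_j\ker G_{jj}$, which is the stated description of the support.

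Let $P$ be the projection onto $\ran\Pi_j\cap\ker G_{jj}$. It lies in $\cK_{jj}$ by Lemma \ref{lem:algebra}. Hence
\[
\EE\|\Psi^*P\|_\cH^2=(G,P)=(G_{jj},P)=0 .
\]
If $\Psi$ has dense range, this forces $P=0$, and the support is $E$.

\medskip\noindent$\diamond$ \emph{Step 5: proof of} (c).
Let $D_\nu=Q_\nu^{1/2}-Q_0^{1/2}$. Realizing both Gaussians from one white noise shows that $\mathsf d_s(\mu_\nu^\omega,\mu_0^\omega)\le\|A^{s/2}D_\nu\|_\cH$. The Powers--St\o rmer inequality \cite{PS} states that $\|D_\nu\|_\cH^2\le\|Q_\nu-Q_0\|_{\tr}$. So $D_\nu\to0$ almost surely, and also in $L^2(\Omega;\cH)$ by bounded convergence. By (b), $A^{1/2}D_\nu$ is bounded in $L^2(\Omega;\cH)$. Interpolation settles the case $s<1$.

It also follows that $A^{1/2}Q_\nu^{1/2}\to A^{1/2}Q_0^{1/2}$ weakly in $L^2(\Omega;\cH)$. If $\Pi\Psi=\Psi$ almost surely, the norms agree by (b), and the convergence is strong. Otherwise, the triangle inequality and (b) give
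\[
\big(\EE\,\mathsf d_1(\mu_\nu^\omega,\mu_0^\omega)^2\big)^{1/2}\ge\big(\tfrac12\|\Psi\|_\cH^2\big)^{1/2}-\big(\tfrac12\EE\|\Pi\Psi\|_\cH^2\big)^{1/2}>0
\]
for every $\nu>0$.
\end{proof}

\begin{remark}
By \eqref{eq:blocks} and Lemma \ref{lem:svd}, $Q_0(t)=U(t,s)Q_0(s)U(t,s)^*$. So the limiting measures are invariant under the inviscid evolution on $E$, even if $\uu$ is too rough to have a flow map.
\end{remark}

\subsection{Steady flows}

\begin{proof}[Proof of Theorem \ref{thm:steady}]
Take $\Omega$ to be a point and complexify. The space $V_\lambda$ is closed in $H^1$, because $\uu\cdot\nabla$ is bounded from $H^1$ to $L^1$. A function $\psi\in H^1$ lies in $V_\lambda$ exactly when $\e^{-i\lambda t}\psi$ is a regular solution. By \eqref{eq:polar}, the spaces $V_\lambda$ are mutually orthogonal. Moreover, for $\psi,\varphi\in V_\lambda$ the real and imaginary parts of the kernel $\psi(x)\overline{\varphi(y)}$ belong to $\cK$. Taking $\varphi=\psi$ in \eqref{eq:complete} gives $V_\lambda\subset\ran\Pi$.

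Conversely, $U(t,0)$ is a continuous unitary group on the finite-dimensional space $\ran\Pi_j\subset H^1$. So this space has an orthonormal basis of vectors $\varphi$, each lying in some $V_\lambda$. Thus $\ran\Pi=\bigoplus_\lambda E_\lambda$, and the two definitions of $E$ agree.

Let $\varphi\in\ran\Pi_j\cap V_\lambda$ be such a basis vector. Applying \eqref{eq:eigen} to $\psi(x)\overline{\varphi(y)}$ gives
\[
\int\nabla\psi\cdot\nabla\bar\varphi\,\dd x=\kappa_j\int\psi\bar\varphi\,\dd x\qquad\text{for all }\psi\in V_\lambda .
\]
That is, $A_\lambda\varphi=\kappa_j\varphi$. Consequently
\[
\e^{-\tau\bar A}=\sum_\lambda\e^{-\tau A_\lambda}\mathsf P_\lambda,\qquad U(t,s)=\sum_\lambda\e^{-i\lambda(t-s)}\mathsf P_\lambda .
\]
The time average \eqref{eq:Gbar} removes the terms with unequal frequencies, so $\bar G=\sum_\lambda\mathsf P_\lambda G\mathsf P_\lambda$. Now \eqref{eq:Q0} becomes \eqref{eq:Qsteady}, and (a)--(c) follow from Theorem \ref{thm:main}.
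\end{proof}

Together with \eqref{eq:basic}, Theorem \ref{thm:avg} gives for steady flows and every $\tau>0$
\[
\lim_{\nu\to0}\ \sup_{t\ge\tau/\nu}\Big\|S_\nu(t,0)-\sum_\lambda\e^{-i\lambda t}\e^{-\nu tA_\lambda}\mathsf P_\lambda\Big\|=0 .
\]

\section{Explicit examples}\label{sec:examples}

\subsection{Arbitrary shear flows}
Let $\uu=(v(y),0)$ on $\TT^2$, with $v\in L^2(\TT)$ non-constant. A \emph{plateau} is a maximal open arc $I$ on which $v$ is almost everywhere equal to a constant $v_I$.

A function $\varphi=\sum_k\varphi_k(y)\e^{ikx}\in H^1$ belongs to $V_\lambda$ if and only if $(kv-\lambda)\varphi_k=0$ for all $k$. Each $\varphi_k$ is continuous. So for $k\neq0$, the condition says that $\varphi_k$ vanishes outside the plateaus with $kv_I=\lambda$. Hence $\bar A$ is the direct sum of
\begin{itemize}
\item the operator $-\de_y^2$ on the mean-free functions of $y$, at frequency $0$;
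\item the Dirichlet operators $k^2-\de_y^2$ on $\e^{ikx}L^2(I)$, at frequency $kv_I$, for each plateau $I$ and each $k\ne0$.
\end{itemize}
Without plateaus we recover the formula of \cite[Section 4.2]{BCG}, with no regularity or non-degeneracy assumption on $v$. A level set of positive measure contributes nothing unless it contains a plateau.

For instance, take the rank-one noise $\Psi W_t=\beta_t\cos x$, with $\beta$ a standard Brownian motion. Write $m_\nu(v)=\tr Q_\nu$. Let $w_I$ solve $w_I-w_I''=1$ on $I$ with zero boundary values. Theorem \ref{thm:main}(b) gives
\begin{equation}\label{eq:plateau}
\lim_{\nu\to0}m_\nu(v)=\frac\pi2\sum_I\int_Iw_I\,\dd y=\frac\pi2\sum_I\Big(|I|-2\tanh\frac{|I|}2\Big).
\end{equation}
This is positive exactly when $v$ has a plateau.

\subsection{Cellular flows}
It is shown in \cite[Section 4.3]{BCG} that all $H^1$ eigenfunctions of a non-degenerate cellular flow have eigenvalue zero. For any flow with this property, the sum \eqref{eq:Qsteady} has a single term. The limit $\mu_0$ is then the unique invariant measure of
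\[
\dd f+A_0f\,\dd t=\mathsf P_0\Psi\,\dd W_t\qquad\text{on }E_0 .
\]
This is a stochastic heat equation for functions that are constant along streamlines. It determines the measure that was left unidentified in \cite{BCG}.

\subsection{Time-dependent flows}
Suppose that $\uu$ has period $p$ in time, and take $\Omega=\RR/p\ZZ$. Diagonalizing $U(p,0)$ on each $\ran\Pi_j$ shows that $E$ is spanned by the values of regular Floquet solutions, that is, those with $g(t+p)=\e^{i\alpha}g(t)$. Conversely, any such solution takes values in $E$, by \eqref{eq:complete} applied to $g\otimes\bar g$. Theorem \ref{thm:avg} therefore extends the criterion of \cite{KSZ} to all periodic flows in $L^2_{t,x}$.

Next let $\uu$ be a stationary ergodic solution of the Euler equations on $\TT^2$, whose vorticity $w\neq0$ satisfies $\EE\|w\|_{H^1}^2<\infty$. The measures of \cite{K04} have this regularity. Then $w$ is a regular solution of \eqref{eq:inviscid}, its $L^2$ norm is constant, and $w\otimes w/\|w\|^2$ is an invariant bundle. Hence
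\[
\kappa_1\le\EE\|w\|_{H^1}^2/\|w\|^2<\infty .
\]
Such a flow is never relaxation enhancing, and $\mu_0^\omega\ne\delta_0$ whenever $\Psi$ has dense range.

\subsection{Limits of the results}
We keep the noise $\Psi W_t=\beta_t\cos x$ on $\TT^2$.

\begin{proposition}\label{prop:norate}
Let $\rho:(0,1]\to(0,\infty)$ satisfy $\rho(\nu)\to0$ as $\nu\to0$. There is a $C^\infty$ steady shear flow for which $\mu_0=\delta_0$ and
\[
\limsup_{\nu\to0}\frac{\mathsf d_0(\mu_\nu,\mu_0)^2}{\rho(\nu)}=\infty .
\]
\end{proposition}

\begin{proof}
Let $X$ be the Fr\'echet space of functions in $C^\infty(\TT)$ that vanish to infinite order at $0$. For fixed $\nu$, the map
\[
v\mapsto m_\nu(v)=\nu\int_0^\infty\|S_\nu(t,0)\cos x\|^2\,\dd t
\]
is continuous on $X$. Indeed, by Duhamel's formula and \eqref{eq:basic}, the propagators for $v$ and $v'$ differ by at most $\|v-v'\|_{L^\infty}(t/2\nu)^{1/2}$, and both decay like $\e^{-\nu t}$. So the sets
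\[
O_n=\{v\in X:\ m_\nu(v)>n\rho(\nu)\text{ for some }\nu<1/n\}
\]
are open. By \eqref{eq:plateau} they contain every nonzero $v$ that vanishes near $0$, so they are dense. For each arc with rational endpoints, the set of $v\in X$ that are non-constant on it is also open and dense. By Baire's theorem, some $v$ lies in all these sets. It has no plateau, so $\mu_0=\delta_0$ and $\mathsf d_0(\mu_\nu,\mu_0)^2=m_\nu(v)$.
\end{proof}

\begin{proposition}\label{prop:nonstat}
There is a function $b:\RR\to\{0,1\}$ such that, for $\uu=(b(t)\sin y,0)$, the covariances \eqref{eq:Qnu} do not converge in trace norm as $\nu\to0$.
\end{proposition}

\begin{proof}
Let $L_1=2$, $L_{n+1}=L_n^7$ and $\nu_n=L_n^{-4}$. Put $b=1$ on $[-L_{n+1},-L_n)$ for odd $n$, and $b=0$ elsewhere. We have $\nu_nL_n\to0$ and $\nu_nL_{n+1}\to\infty$, so \eqref{eq:basic} gives
\[
\tr Q_{\nu_n}=\nu_n\int_{-L_{n+1}}^{-L_n}\|S_{\nu_n}(0,-L_n)S_{\nu_n}(-L_n,s)\cos x\|^2\,\dd s+o(1).
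\]
For odd $n$, the main term is at most $m_{\nu_n}(\sin)$, which tends to zero by \eqref{eq:plateau}.

For even $n$, we have $S_{\nu_n}(-L_n,s)\cos x=\e^{\nu_n(L_n+s)}\cos x$. Differentiating \eqref{eq:viscous} in $x$ and $y$ shows that
\[
\|S_{\nu_n}(t,-L_n)\cos x\|_{H^1}\le(1+L_n)\|\cos x\|\qquad\text{for }-L_n\le t\le0 .
\]
Since $\nu_nL_n^3\to0$, the energy identity gives $\|S_{\nu_n}(0,-L_n)\cos x\|^2\to\|\cos x\|^2=2\pi^2$. Hence $\tr Q_{\nu_n}\to\pi^2$ along even $n$.
\end{proof}

\end{document}
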